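# Weak compactness with a large bounding number, and the failure of amenable $C$-sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes proved that a regular uncountable cardinal with no amenable $C$-sequence is equiconsistent with a cardinal $\kappa$ that is $\Pi^1_\xi$-indescribable for all $\xi<\kappa^+$. We strengthen both directions. The lower bound already follows from diagonal stationary reflection and a weak domination principle. The same large cardinal can be made the least weakly compact cardinal, indestructibly under Hechler iterations of every length. In particular, it is the exact consistency strength of a weakly compact $\kappa$ with $\mathfrak b_\kappa>\kappa^+$. The main new tool is that, at an inaccessible cardinal, every subiteration of a Hechler iteration is a complete suborder.

## 1. Introduction

Throughout, $\kappa$ is regular and uncountable, and $\subseteq^*$, $\le^*$ are taken modulo bounded sets. A *$C$-sequence* on $S\subseteq\kappa$ assigns to each $\beta\in S$ a closed cofinal set $C_\beta\subseteq\beta$. It is *amenable* if $\{\beta\in S:D\cap\beta\subseteq C_\beta\}$ is nonstationary for every club $D\subseteq\kappa$, and *strongly amenable* if all these sets are bounded [IR]. Let $\operatorname{Tr}(S)$ be the set of $\beta<\kappa$ of uncountable cofinality such that $S\cap\beta$ is stationary in $\beta$. We use four properties.

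- $\mathsf{NAC}(\kappa)$: there is no amenable $C$-sequence on $\kappa$.
- $\mathsf H(\kappa)$: $\kappa$ is inaccessible and $\Pi^1_\xi$-indescribable, in the sense of Cody [C], for every $\xi<\kappa^+$.
- $\mathsf{DSR}(\kappa)$: for all stationary sets $S_i\subseteq\kappa$ $(i<\kappa)$, some $\beta>0$ lies in $\bigcap_{i<\beta}\operatorname{Tr}(S_i)$.
- $\mathsf{Dom}(\kappa)$: for every $A\subseteq\kappa$ there is a club $D$ such that $D\subseteq^*E$ for every club $E\subseteq\kappa$ in $L[A]$.

Weak compactness implies $\mathsf{DSR}(\kappa)$. The inequality $\mathfrak b_\kappa>\kappa^+$ implies $\mathsf{Dom}(\kappa)$, because $L[A]$ has at most $\kappa^+$ subsets of $\kappa$.

### Previous results

Fernandes [F] proved that $\exists\kappa\,\mathsf{NAC}(\kappa)$ and $\exists\kappa\,\mathsf H(\kappa)$ are equiconsistent. He showed that $\mathsf{NAC}(\kappa)$ implies that, in $L$, either $\kappa$ is ineffable or $\mathsf H(\kappa)$ holds. Conversely, from $\mathsf H(\kappa)$ he preserved weak compactness through $\kappa$-Hechler iterations of length at most $\kappa^+$. His model has $\mathfrak b_\kappa=\kappa^+$.

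A weakly compact $\kappa$ with $\mathfrak b_\kappa>\kappa^+$ can be obtained from a strongly unfoldable cardinal by Johnstone's indestructibility theorem [Jo]; see also [BF, BS]. I know of no earlier lower bound for this statement beyond a weakly compact cardinal.

### New results

**Theorem A.** *The following are equiconsistent over ZFC.*

1. *Some $\kappa$ satisfies $\mathsf H(\kappa)$.*
2. *Some $\kappa$ satisfies $\mathsf{NAC}(\kappa)$.*
3. *Some $\kappa$ satisfies $\mathsf{DSR}(\kappa)$ and $\mathsf{Dom}(\kappa)$.*
4. *Some weakly compact $\kappa$ satisfies $\mathfrak b_\kappa>\kappa^+$.*
5. *There is a least weakly compact cardinal $\kappa$, it satisfies $\mathfrak b_\kappa>\kappa^+$, and no $\Pi^1_1$-indescribable subset of $\kappa$ carries an amenable $C$-sequence.*

The equiconsistency of (1) and (2) is the theorem of [F]. The others are new. They come from the next three theorems.

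**Theorem B.** *If $\mathsf{DSR}(\kappa)$ and $\mathsf{Dom}(\kappa)$ hold, then $L\models\mathsf H(\kappa)$. Moreover, for $\xi<(\kappa^+)^L$, every constructible subset of $\kappa$ that is not $\Pi^1_\xi$-indescribable in $L$ carries a strongly amenable $C$-sequence.*

By Proposition 3.6, this contains the lower bound of [F].

For a set $B$ of ordinals, let $\mathbb P_B$ be the ${<}\kappa$-support iteration of $\kappa$-Hechler forcing along $B$.

**Theorem C.** *If $\kappa$ is inaccessible and $A\subseteq B$, then $\mathbb P_A$ is a complete suborder of $\mathbb P_B$.*

For finite support iterations of Suslin ccc forcing, the corresponding fact is due to Judah and Shelah [JS]. Shelah [Sh] raised the question for definable iterations at inaccessible cardinals. In [Sh, HS] it is circumvented by changing the iteration. Theorem C shows that no change is needed for Hechler forcing.

**Theorem D.** *Assume $\mathsf H(\kappa)$. After a $\kappa$-cc forcing of size $\kappa$, for every ordinal $\lambda$, $\mathbb P_\lambda$ forces that $\kappa$ is the least weakly compact cardinal. If $\operatorname{cf}\lambda>\kappa$, it also forces that $\mathfrak b_\kappa=\mathfrak d_\kappa=\operatorname{cf}\lambda$, and that a subset of $\kappa$ carries an amenable $C$-sequence if and only if it is not $\Pi^1_1$-indescribable.*

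The proofs also match level by level.

**Theorem E.** *For $1\le n<\omega$, an inaccessible $\kappa$ that is weakly compact after forcing with $\mathbb P_n$ is equiconsistent with a $\Pi^1_{n+1}$-indescribable cardinal.*

The use of least counterexamples and their hulls goes back to Jensen [Je] and Magidor [M], and is extended to higher indescribability in [BMS, BC]. From [F] I take the plan of the lower-bound induction: choose a fast club, show that it is usually locally fast, and press down. The infinitary definition of short iterations and the capture lemma (Lemmas 5.1 and 5.3) also follow [F]. They are proved here, and no result of [F] is assumed.

## 2. Transfinite indescribability

Let $\kappa$ be inaccessible. The $\Pi^1_0$ and $\Sigma^1_0$ formulas are the first-order ones. A $\Pi^1_{\xi+1}$ formula has the form $\forall\bar X\psi$, where $\bar X$ is a finite block of second-order variables and $\psi\in\Sigma^1_\xi$. For limit $\xi$, a $\Pi^1_\xi$ formula has the form $\bigwedge_{\zeta<\xi}\psi^\zeta$ with $\psi^\zeta\in\Pi^1_\zeta$. The classes $\Sigma^1_\xi$ are dual. Formulas have finitely many free variables and second-order parameters, and any number of parameters from $V_\kappa$.

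Given $x\in H_{\kappa^+}$, fix a transitive $t\prec H_{\kappa^+}$ of size $\kappa$ with $x\in t$, and a bijection $e:\kappa\to t$. For $\alpha$ in a club $C$,
$$x\in e[\alpha]\prec t\qquad\text{and}\qquad e[\alpha]\cap V_\kappa=V_\alpha .$$
Let $\pi_\alpha:e[\alpha]\to t_\alpha$ be the transitive collapse, and write $x_\alpha=\pi_\alpha(x)$. Different choices of $t$ and $e$ give the same $x_\alpha$ on a club. Regular members of $C$ are inaccessible.

Cody's restriction $\varphi|^\kappa_\alpha$ of a formula cuts its second-order parameters down to $V_\alpha$. In a conjunction or disjunction of length $\xi\ge\kappa$, it keeps the constituents indexed by $b_\xi[\alpha]$, for a fixed bijection $b_\xi:\kappa\to\xi$. For club many $\alpha$ we have $b_\xi[\alpha]=e[\alpha]\cap\xi$ for all such $\xi\in e[\alpha]$. Hence $\varphi|^\kappa_\alpha=\varphi_\alpha$ at the regular points of a club.

A set $S\subseteq\kappa$ is *$\Pi^1_\xi$-indescribable* if it meets
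$$\operatorname{Ref}(\varphi)=\{\alpha<\kappa\text{ regular}:V_\alpha\models\varphi|^\kappa_\alpha\}$$
for every $\Pi^1_\xi$ sentence $\varphi$ true in $V_\kappa$. If $\kappa$ is $\Pi^1_\xi$-indescribable, the remaining sets form a normal ideal [C, Theorem 5.6], so these sets $\operatorname{Ref}(\varphi)$ are stationary.

**Lemma 2.1.** *Assume $\mathsf H(\kappa)$. Let $\sigma\in H_{\kappa^+}$ be an $\mathcal L_{\infty\omega}$ sentence of set theory, with constants for sets, that is true in $H_{\kappa^+}$. Then $H_{\alpha^+}\models\sigma_\alpha$ for stationarily many inaccessible $\alpha<\kappa$.*

*Proof.* For inaccessible $\mu$, code members of $H_{\mu^+}$ by pairs $(R,i)$, where $R$ is a well-founded extensional relation on $\mu$ and $i<\mu$. Being a code, and equality and membership of coded sets, are expressed over $V_\mu$ by finite second-order formulas independent of $\mu$.

Let $E\subseteq\kappa^2$ code a transitive set containing the constants of $\sigma$. Replace the variables of $\sigma$ by variables over codes, and its constants by codes $(E,i)$. The result is built from first-order formulas by negation, second-order existential quantification, and conjunctions of length at most $\kappa$.

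By induction, each formula so built is equivalent to a $\Pi^1_\xi$ formula with $\xi<\kappa^+$. For negation and quantification, use duality and dummy quantifiers. For a conjunction, first raise the conjuncts to distinct limit levels by conjoining tautologies, and then fill the unused levels with tautologies.

This turns $\sigma$ into a true $\Pi^1_\xi$ sentence $\varphi$. Let $w\in H_{\kappa^+}$ record $E$, its collapsing map, and the whole syntactic construction. Being such a record is absolute for transitive models of $\mathrm{ZFC}^-$. So on a club, $w_\alpha$ records a construction of the same kind leading from $\sigma_\alpha$ to $\varphi_\alpha$. At inaccessible points of that club, $V_\alpha\models\varphi_\alpha$ if and only if $H_{\alpha^+}\models\sigma_\alpha$. ∎

## 3. The lower bound

### 3.1. Three lemmas

For a sequence $\vec S=\langle S_i:i<\kappa\rangle$ of stationary sets, let $\Delta(\vec S)=\{\beta>0:\beta\in\bigcap_{i<\beta}\operatorname{Tr}(S_i)\}$. The first lemma collects standard facts; compare [IR, §3].

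**Lemma 3.1.**

(a) *$\kappa\setminus\Delta(\vec S)$ carries a strongly amenable $C$-sequence. In particular, $\mathsf{NAC}(\kappa)$ implies $\mathsf{DSR}(\kappa)$.*

(b) *Under $\mathsf{DSR}(\kappa)$, the sets $\Delta(\vec S)$ generate a proper normal filter $\mathcal F$. It contains all clubs, all traces of stationary sets, and the set of weakly inaccessible cardinals below $\kappa$.*

*Proof.* (a) If $\operatorname{cf}\beta\le\omega$, let $C_\beta$ have order type at most $\omega$. Otherwise choose $i_\beta<\beta$ and a club $C_\beta$ disjoint from $S_{i_\beta}\cup(i_\beta+1)$. Suppose $D$ is club, $\beta>\min D$ and $D\cap\beta\subseteq C_\beta$. Then either $\operatorname{otp}(D\cap\beta)\le\omega$, or $i_\beta<\min D$ and $\beta\le\min(D\cap S_{i_\beta})$. So these $\beta$ are bounded.

(b) If $S_0$ is club, then $\Delta(\vec S)\subseteq S_0$. For normality, merge $\kappa$ many sequences by a pairing function, and put its club of closure points first.

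If the $S_i$ are pairwise disjoint, every $\beta\in\Delta(\vec S)$ satisfies $\operatorname{cf}\beta\ge|\beta|$. If $\kappa=\mu^+$, this makes $\mu$ regular, and then the set of points of cofinality $\mu$ does not reflect. So $\kappa$ is a limit cardinal, and $\mathcal F$ concentrates on regular limit cardinals. ∎

**Lemma 3.2.** *Assume $\mathsf{DSR}(\kappa)$, and let $T$ be $\mathcal F$-positive. Let $\prec$ be a tree order on $T$ contained in the ordinal order. Suppose each $\beta\in T$ has a club $c_\beta\subseteq\beta$ such that $\alpha\prec\beta$ for all $\alpha\in T\cap c_\beta$. Then $T$ contains a stationary chain.*

*Proof.* The set $T$ is stationary, and any two stationary sets reflect at a common point of $T$. Let $T_\alpha=\{\beta\in T:\alpha\prec\beta\}$ and $B=\{\alpha\in T:T_\alpha\text{ is stationary}\}$.

If $T\setminus B$ were stationary, a diagonal intersection would thin it to a stationary antichain. That antichain reflects at some $\beta\in T$, so it contains two predecessors of $\beta$, which is impossible. Thus $B$ is stationary.

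For $\alpha,\alpha'\in B$, let $T_\alpha$ and $T_{\alpha'}$ reflect at $\beta\in T$. Then $\alpha,\alpha'\prec\beta$, so $\alpha$ and $\alpha'$ are comparable. ∎

For a limit ordinal $\beta$, an *object at $\beta$* is a constructible set $x\subseteq L_\beta$. Write $x|\alpha=x\cap L_\alpha$ and $(x)_k=\{z:(k,z)\in x\}$. Let $M(\beta,x)=L_\mu$, where $\mu$ is the least limit ordinal above $\beta$ with $x\in L_\mu$.

Every element of $M(\beta,x)$ is definable there from $\beta$, $x$ and members of $L_\beta$. Indeed, the collapse of their hull fixes these parameters, and its range is $L_\mu$ by condensation and minimality.

Write $(\alpha,z)\prec(\beta,x)$ if $\alpha<\beta$ and there is an elementary map $j:M(\alpha,z)\to M(\beta,x)$ that fixes $L_\alpha$ pointwise and sends $\alpha,z$ to $\beta,x$. Then $z=x|\alpha$, the map $j$ is unique, and its range is the hull of $L_\alpha\cup\{\beta,x\}$. These hulls increase with $\alpha$, so $\prec$ is a tree order and the maps commute.

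**Lemma 3.3.** *Let $\beta$ be regular and uncountable.*

(a) *Let $x$ be an object at $\beta$, and let $\langle z_k:k<\beta\rangle\in L$ list the objects at $\beta$ that are $\le_L x$. There is a constructible club of $\alpha<\beta$ such that $(\alpha,x|\alpha)\prec(\beta,x)$, and every object at $\alpha$ that is $<_Lx|\alpha$ equals $z_k|\alpha$ for some $k<\alpha$ with $z_k<_Lx$.*

(b) *If $\langle(\alpha,x_\alpha):\alpha\in S\rangle$ is a chain and $S$ is cofinal in $\beta$, then $\bigcup_{\alpha\in S}x_\alpha\in L$.*

*Proof.* (a) Let $N_\alpha$ be the hull of $L_\alpha\cup\{\beta,x\}$ in $M(\beta,x)$. On a constructible club, $N_\alpha\cap L_\beta=L_\alpha$, and every object $<_Lx$ in $N_\alpha$ is some $z_k$ with $k<\alpha$. By condensation and elementarity, $N_\alpha$ then collapses to $M(\alpha,x|\alpha)$. Let $j$ invert the collapse. An object $z<_Lx|\alpha$ at $\alpha$ lies in $M(\alpha,x|\alpha)$ and satisfies $j(z)<_Lx$ and $j(z)|\alpha=z$.

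(b) The direct limit of the models $M(\alpha,x_\alpha)$ is well-founded, since $\operatorname{cf}\beta>\omega$. It therefore collapses to a level of $L$. The limit maps fix each $L_\alpha$ pointwise, so the common image of the $x_\alpha$ is their union. ∎

### 3.2. Proof of Theorem B

By Lemma 3.1, $\kappa$ is inaccessible in $L$. Inside $L$, fix $\xi<\kappa^+$, a $\Pi^1_\xi$ sentence $\varphi$ true in $V_\kappa$, and $t,e,C$ as in Section 2. Let $K\in\mathcal F$ be the set of members of $C$ that are weakly inaccessible in $V$. We shall show that $\operatorname{Ref}(\varphi)^L\in\mathcal F$. With Lemma 3.1(a), this proves the theorem.

Treat the maximal first-order parts of $\varphi$ as atoms. For a subformula $\psi$, put $\#\psi=e^{-1}(\psi)$ and $\psi_\kappa=\psi$. Let $\beta\in K\cup\{\kappa\}$ be above $\#\psi$, and let $a$ be an object at $\beta$. Write $\beta\models\psi[a]$ if, in $L$, the formula $\psi_\beta$ holds over $L_\beta$ when its $n$th second-order variable is interpreted as $(a)_n$. Say that $\alpha\in K\cap(\#\psi,\beta)$ *agrees with $\beta$ on $\psi[a]$* if
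$$\alpha\models\psi[a|\alpha]\iff\beta\models\psi[a].$$

A pair $(P,A)$ *settles* $\psi$ if:

- $P\in\mathcal F$, $P\subseteq K\setminus(\#\psi+1)$, $A\subseteq\kappa$ and $P\in L[A]$;
- for every $\beta\in K\cup\{\kappa\}$ above $\#\psi$ and every object $a$ at $\beta$, there is a club $c\subseteq\beta$ in $L[A]$ such that all $\alpha\in P\cap c$ agree with $\beta$ on $\psi[a]$.

We show by induction that every subformula is settled by some pair. The case $\psi=\varphi$, $\beta=\kappa$ then finishes the proof.

**First-order formulas.** Let $P$ be a tail of $K$, and use constructible clubs of elementary substructures.

**Conjunctions and disjunctions.** Let $J$ be the set of codes of the constituents of $\psi$. The constituents of $\psi_\beta$ are the collapses of those with code in $J\cap\beta$. Let $(P_i,A_i)$ settle the constituent with code $i$. Put
$$P=\{\alpha\in K:\alpha>\#\psi\text{ and }\alpha\in P_i\text{ for all }i\in J\cap\alpha\}\in\mathcal F,$$
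and let $A$ code $P$ and $\langle P_i,A_i:i\in J\rangle$.

Given $\beta$ and $a$, take in $L[A]$ the diagonal intersection of witnessing clubs for $i\in J\cap\beta$. Each $\alpha\in P$ in this club agrees with $\beta$ on all constituents with code below $\alpha$. Hence all sufficiently large such $\alpha$ agree with $\beta$ on $\psi[a]$.

**Quantifiers.** Agreement is invariant under negation, so it suffices to treat $\psi'=\exists\bar X\psi$. Let $(P,A)$ settle $\psi$. We may assume $\min P>\#\psi'$. Below, $\beta$ and $\delta$ range over members of $K\cup\{\kappa\}$ above $\#\psi'$.

Say that $\alpha$ *matches $\beta$ at $a$* if it agrees with $\beta$ on $\psi[a]$ and
$$\sup(a\cap\alpha)=\alpha\iff\sup(a\cap\beta)=\beta.$$
For an object $y$ at $\beta$, put
$$Z_\beta(y)=\{\alpha\in P\cap\beta:\alpha\text{ matches }\beta\text{ at }(y)_k\text{ for all }k<\alpha\}.$$
These sets have two properties. The first follows by diagonal intersection, and the second from the definition.

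- **(Z1)** There is a club $c\subseteq\beta$ in $L[A]$ with $P\cap c\subseteq Z_\beta(y)$.
- **(Z2)** If $\alpha\in Z_\beta(y)$, then $Z_\alpha(y|\alpha)=Z_\beta(y)\cap\alpha$.

Let $a^\frown x$ be the assignment obtained from $a$ by interpreting $\bar X$ as the first sections of $x$. Call $x$ a *witness for $a$ at $\beta$* if $\beta\models\psi[a^\frown x]$.

**Claim 3.4.** *Let $x$ be the $<_L$-least witness for $a$ at $\beta$. There is an object $y$ at $\beta$ such that, for every $\alpha\in Z_\beta(y)$, the least witness for $a|\alpha$ at $\alpha$ is $x|\alpha$, and $(\alpha,x|\alpha)\prec(\beta,x)$.*

*Proof.* Take the list $\langle z_k\rangle$ and the club $c$ from Lemma 3.3(a). Let $(y)_0=c$, $(y)_1=a^\frown x$ and $(y)_{2+k}=a^\frown z_k$. Suppose $\alpha\in Z_\beta(y)$. Then $c\cap\alpha$ is cofinal in $\alpha$, so $\alpha\in c$. Also $x|\alpha$ is a witness at $\alpha$, while $z_k|\alpha$ is not whenever $k<\alpha$ and $z_k<_Lx$. ∎

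By $\mathsf{Dom}(\kappa)$, choose a club $D$ almost contained in every club of $\kappa$ in $L[A]$. Put $Q=P\cap D$. Call an object $y$ at $\beta$ *bad* if $(Q\cap\beta)\setminus Z_\beta(y)$ is cofinal in $\beta$. By (Z1), no object at $\kappa$ is bad. Let
$$T=\{\beta\in Q:\text{some object at }\beta\text{ is bad}\},\qquad P'=Q\setminus T.$$

**Claim 3.5.** $P'\in\mathcal F$.

*Proof.* Otherwise $T$ is $\mathcal F$-positive. For $\beta\in T$, let $y_\beta$ be the $<_L$-least bad object. Fix $\beta\in T$, and list the objects $\le_Ly_\beta$ in $L$ as $\langle z_k:k<\beta\rangle$. There is a club of $\alpha<\beta$ such that:

- the conclusion of Lemma 3.3(a) holds for $y_\beta$;
- $(Q\cap\alpha)\setminus Z_\beta(y_\beta)$ is cofinal in $\alpha$;
- if $k<\alpha$ and $z_k<_Ly_\beta$, then $(Q\cap\beta)\setminus Z_\beta(z_k)$ is bounded below $\alpha$;
- if $\alpha\in P$, then $\alpha\in Z_\beta(y_\beta)\cap\bigcap_{k<\alpha}Z_\beta(z_k)$.

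For $\alpha\in T$ in this club, (Z2) shows that $y_\beta|\alpha$ is bad and that no $<_L$-earlier object at $\alpha$ is bad. Hence $(\alpha,y_\alpha)\prec(\beta,y_\beta)$.

Lemma 3.2 gives a stationary $B\subseteq T$ on which the pairs $(\beta,y_\beta)$ form a chain. By Lemma 3.3(b), $y=\bigcup_{\beta\in B}y_\beta$ is an object at $\kappa$. By (Z1), cofinally many $\beta\in B$ lie in $Z_\kappa(y)$. By (Z2), $Q\setminus Z_\kappa(y)$ is cofinal in each such $\beta$. So $y$ is bad at $\kappa$, a contradiction. ∎

Let $A'$ code $A$ and $P'$. We check that $(P',A')$ settles $\psi'$. Fix $\delta$ and an object $a$ at $\delta$. If $a$ has a witness $x$ at $\delta$, use the club for $\psi[a^\frown x]$.

Suppose it has none. We must show that
$$S=\{\beta\in P'\cap\delta:\beta\models\psi'[a|\beta]\}$$
is nonstationary in $L[A']$. Assume it is stationary there. For $\beta\in S$, let $x_\beta$ be the least witness for $a|\beta$. The object given by Claim 3.4 at $\beta$ is not bad, and $S\subseteq Q$. So there is a least $u_\beta<\beta$ such that
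$$(\alpha,x_\alpha)\prec(\beta,x_\beta)\quad\text{for all }\alpha\in S\cap(u_\beta,\beta).$$
By Fodor's lemma in $L[A']$, there is a set $S'\subseteq S$, stationary in $L[A']$, on which $u_\beta$ has a constant value below $\min S'$. The pairs indexed by $S'$ form a chain, so $x=\bigcup_{\beta\in S'}x_\beta\in L$. The club for $\psi[a^\frown x]$ at $\delta$ belongs to $L[A']$ and therefore meets $S'$. Hence $\delta\models\psi[a^\frown x]$, a contradiction. This proves Theorem B. ∎

### 3.3. Amenable sequences

The next proposition relativizes Jensen's $\diamondsuit^*$ argument, as used in [IR, §4] and [F, §3].

**Proposition 3.6.** *Suppose a constructible $T\subseteq\kappa$ is not ineffable in $L$ and carries no amenable $C$-sequence. Then $\mathsf{DSR}(\kappa)$ and $\mathsf{Dom}(\kappa)$ hold.*

*Proof.* The hypothesis implies $\mathsf{NAC}(\kappa)$. By Lemma 3.1, $\mathsf{DSR}(\kappa)$ holds and the ordinals that are not regular uncountable cardinals carry a strongly amenable sequence.

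Let $\langle a_\beta\subseteq\beta:\beta\in T\rangle\in L$ witness that $T$ is not ineffable in $L$. Let $\eta_\beta$ be least with $a_\beta\in L_{\eta_\beta}$. Fix $A\subseteq\kappa$. For regular uncountable $\beta\in T$ we have $|\eta_\beta|\le\beta$, so some club $C_\beta$ is almost contained in every club of $\beta$ in $L_{\eta_\beta}[A\cap\beta]$. By hypothesis there are a club $D$ and a stationary set $T'$ of such $\beta$ with $D\cap\beta\subseteq C_\beta$.

Let $E\in L[A]$ be club in $\kappa$. For a large regular $\rho$, take a continuous chain of models $N_\beta\prec(L_\rho[A],\in,A)$ of size less than $\kappa$, containing $E$ and $\kappa$, with $\beta\subseteq N_\beta$. For club many $\beta$, $N_\beta\cap\kappa=\beta$ and $N_\beta$ collapses to some $L_{\rho_\beta}[A\cap\beta]$ containing the club $E\cap\beta$.

If $\rho_\beta\ge\eta_\beta$, then $a_\beta=b\cap\beta$ for some $b\in N_\beta\cap L$. If this happened stationarily often, Fodor's lemma would make $b$ constant on a stationary set, contrary to the choice of the $a_\beta$. So $\rho_\beta<\eta_\beta$, and hence $D\cap\beta\subseteq^*E\cap\beta$, for stationarily many $\beta\in T'$. Pressing down on the bound gives $D\subseteq^*E$. ∎

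## 4. Subiterations

In this section $\kappa$ is inaccessible. Hechler forcing $\mathbb D$ [CS] consists of pairs $(s,f)\in{}^{<\kappa}\kappa\times{}^\kappa\kappa$. We have $(s',f')\le(s,f)$ if $s\subseteq s'$, $f\le f'$ pointwise, and $f\le s'$ on $\operatorname{dom}s'\setminus\operatorname{dom}s$.

A *function name* over a poset is a sequence $\dot h=\langle h_\gamma:\gamma<\kappa\rangle$, where each $h_\gamma$ maps a maximal antichain into $\kappa$. It names an element of ${}^\kappa\kappa$ in the obvious way.

We define $\mathbb P_B$ by recursion. A condition is a function $p$ with $\operatorname{dom}p\in[B]^{<\kappa}$ and $p(\alpha)=(s^p_\alpha,H^p_\alpha)$. Here the *stem* $s^p_\alpha\in{}^{<\kappa}\kappa$ has length $\ell^p_\alpha$, and $H^p_\alpha$ is a set of fewer than $\kappa$ function names over $\mathbb P_{B\cap\alpha}$. Put $q\le p$ if $\operatorname{dom}p\subseteq\operatorname{dom}q$ and, for all $\alpha\in\operatorname{dom}p$, we have $s^p_\alpha\subseteq s^q_\alpha$, $H^p_\alpha\subseteq H^q_\alpha$, and
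$$q{\restriction}\alpha\Vdash\dot h(\gamma)\le s^q_\alpha(\gamma)\qquad(\dot h\in H^p_\alpha,\ \ell^p_\alpha\le\gamma<\ell^q_\alpha).$$
Replacing each $H^p_\alpha$ by a name for its pointwise supremum gives a dense embedding into the usual ${<}\kappa$-support iteration of $\mathbb D$, in which conditions with decided stems are dense.

We use the following standard properties.

- A directed set of fewer than $\kappa$ conditions has an infimum, namely its coordinatewise union. So no ${<}\kappa$-sequences of ground-model sets are added, generic filters are closed under such infima, and quotients by initial segments are ${<}\kappa$-closed.
- Conditions with the same stems on their common domain are compatible. By the $\Delta$-system lemma, $\mathbb P_B$ is $\kappa^+$-cc.
- Any fewer than $\kappa$ stems can be lengthened past any bound below $\kappa$.
- $\mathbb P_B\cong\mathbb P_{\operatorname{otp}B}$.

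We write $d_\alpha$ for the union of the generic stems at $\alpha$.

### Proof of Theorem C

Write $P_\delta=\mathbb P_{B\cap\delta}$ and $Q_\delta=\mathbb P_{A\cap\delta}$. We show by induction on $\delta$ that $Q_\delta$ is a complete suborder of $P_\delta$. Assume this for all $\alpha<\delta$. Then function names over $Q_\alpha$ are function names over $P_\alpha$, and a condition in $Q_\alpha$ forces the same bounds on their values in both posets. So $Q_\delta$ is a suborder of $P_\delta$.

The idea is to make the generic functions indexed by $A$ so large that the other coordinates can always be filled in.

Fix a large regular $\Lambda$, and $X\prec H_\Lambda$ of size $\kappa$ with $\kappa\cup\{\kappa,A,B,\delta\}\subseteq X$ and ${}^{<\kappa}X\subseteq X$. Fix a bijection $\rho:X\to\kappa$. For $p\in P_\delta\cap X$, let $\|p\|$ be the least $\gamma<\kappa$ such that
$$\rho(\alpha)<\gamma,\qquad\rho[H^p_\alpha]\subseteq\gamma,\qquad s^p_\alpha\subseteq\gamma\times\gamma\qquad\text{for all }\alpha\in\operatorname{dom}p.$$
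Fewer than $\kappa$ conditions have norm at most a given $\gamma$. Strengthening a condition does not lower its norm, and the norm of an infimum is the supremum of the norms.

By recursion on $\beta\in A\cap X\cap\delta$, we shall define function names $\dot F_\beta$ over $Q_\beta$. Let $\alpha\in X\cap(\delta+1)$, suppose these names are defined for $\beta<\alpha$, and let $g_\alpha$ be $Q_\alpha$-generic. In $V[g_\alpha]$, call $p\in P_\alpha\cap X$ *good* if, for every $\beta\in A\cap\operatorname{dom}p$:

- **(G1)** $\|p{\restriction}(\beta+1)\|\le\ell^p_\beta$;
- **(G2)** $s^p_\beta\subseteq d_\beta$;
- **(G3)** $F_\beta(\gamma)\le d_\beta(\gamma)$ for all $\gamma\ge\ell^p_\beta$.

Restrictions of good conditions are good. So is the infimum of a decreasing sequence of fewer than $\kappa$ good conditions: the sequence lies in $V$, hence in $X$, and the three requirements pass to its union.

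Along with $\dot F_\beta$ we define a $Q_{\beta+1}$-name for an operation $T_\beta$. It acts on good $p\in P_{\beta+1}$ with $\beta\in\operatorname{dom}p$, and satisfies:

- **(T)** $T_\beta(p)$ is a good extension of $p$ in $P_{\beta+1}$ with a strictly longer stem at $\beta$, and $T_\beta(p)\le T_\eta(p{\restriction}(\eta+1))$ for all $\eta\in A\cap\beta\cap\operatorname{dom}p$.

Fix $\alpha\in X\cap(\delta+1)$, and assume that everything is defined below $\alpha$.

**Step 1.** *Every good $p\in P_\alpha$ has a good extension $p^+$ such that $p^+\le T_\beta(p{\restriction}(\beta+1))$ for all $\beta\in A\cap\operatorname{dom}p$.*

By (T), these conditions form a decreasing sequence of good conditions. Let $u$ be its infimum, and let $\varepsilon=\sup\{\beta+1:\beta\in A\cap\operatorname{dom}p\}$. Then $u\in P_\varepsilon$ is good and $u\le p{\restriction}\varepsilon$. Take $p^+=u\cup p{\restriction}[\varepsilon,\alpha)$.

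Iterating $p\mapsto p^+$ and taking infima at limits, we can lengthen all stems at $A\cap\operatorname{dom}p$ past any bound below $\kappa$ while remaining good.

**Step 2.** *Every good $p\in P_\alpha$ is compatible in $P_\alpha$ with every $r\in g_\alpha$.*

Start with $p_0=p$ and $r_0=r$. Choose $r_{n+1}\le r_n$ in $g_\alpha$, and then a good $p_{n+1}\le p_n$, so that
$$\ell^{p_n}_\beta\le\ell^{r_{n+1}}_\beta\le\ell^{p_{n+1}}_\beta\qquad(\beta\in A\cap\operatorname{dom}p_n).\tag{$*$}$$
All these stems are initial segments of $d_\beta$. So $\inf_np_n$ and $\inf_nr_n$ have the same stems on their common domain, and are compatible.

**Step 3.** *If $\alpha<\delta$ and $D\in X$ is dense open in $P_\alpha$, then every good $p\in P_\alpha$ has a good extension in $D$.*

We argue by density in $V$. Suppose $r\in Q_\alpha$ forces that $p$ is good. By Step 2, $p$ and $r$ are compatible. We build decreasing sequences $p_n\in P_\alpha\cap X$ and $r_n\in Q_\alpha$, starting from $p$ and $r$, with $p_n$ compatible with $r_n$.

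Since $Q_\alpha$ is a complete suborder of $P_\alpha$, any subset of $Q_\alpha$ that is dense below $r_n$ has a member compatible with $p_n$. So choose $r_{n+1}\le r_n$ compatible with $p_n$ and satisfying the first inequality of $(*)$. Let $\gamma_n<\kappa$ bound $\|p_n\|$ and all stem lengths of $r_{n+1}$. The set
$$\{q\in D:q\le p_n\text{ and }\ell^q_\beta\ge\gamma_n\text{ for all }\beta\in\operatorname{dom}p_n\}$$
belongs to $X$ and is dense below $p_n$. It contains a maximal antichain below $p_n$ that belongs to $X$. By the chain condition, this antichain is a subset of $X$. Choose $p_{n+1}$ in it compatible with $r_{n+1}$.

Let $p'=\inf_np_n\in D\cap X$ and $r'=\inf_nr_n$. Compatible conditions have comparable stems, so by $(*)$, $p'$ and $r'$ have the same stems on $A\cap\operatorname{dom}p'$. The choice of the $\gamma_n$ gives (G1) for $p'$. Add $\dot F_\beta$ to $H^{r'}_\beta$ for every $\beta\in A\cap\operatorname{dom}p'$. The resulting extension of $r$ forces that $p'$ is good.

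**Step 4.** *The definition of $\dot F_\alpha$ and $T_\alpha$ for $\alpha\in A\cap X\cap\delta$.*

Work in $V[g_\alpha]$. Let $q\in P_\alpha$ be good, and let $H\in X$ be a set of fewer than $\kappa$ function names over $P_\alpha$. By Step 3, choose a decreasing sequence $\langle q_\gamma:\gamma<\kappa\rangle$ of good conditions, with $q_0=q^+$ and infima at limits, such that $q_{\gamma+1}$ decides $\dot h(\gamma)$ for all $\dot h\in H$. Let $f_{q,H}(\gamma)<\kappa$ bound the decided values. Make these choices for all pairs $(q,H)$, and put
$$F_\alpha(\gamma)=\sup\{f_{q,H}(\gamma):\|q\|\le\gamma,\ \rho[H]\subseteq\gamma\}.$$
This is below $\kappa$ because $\kappa$ is inaccessible.

Now work in $V[g_{\alpha+1}]$. Let $p\in P_{\alpha+1}$ be good with $\alpha\in\operatorname{dom}p$. Put $q=p{\restriction}\alpha$, $H=H^p_\alpha$ and $\ell=\ell^p_\alpha$, and take the sequence chosen for $(q,H)$. Let $\ell'>\ell$ be the least limit ordinal closed under $d_\alpha$ and $\gamma\mapsto\|q_\gamma\|$. Define
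$$T_\alpha(p)=q_{\ell'}\cup\{(\alpha,(d_\alpha{\restriction}\ell',H))\}.$$
For $\dot h\in H$ and $\ell\le\gamma<\ell'$, the condition $q_{\ell'}$ forces $\dot h(\gamma)\le f_{q,H}(\gamma)$. By (G1) and (G3),
$$f_{q,H}(\gamma)\le F_\alpha(\gamma)\le d_\alpha(\gamma).$$
So $T_\alpha(p)\le p$. Its norm is at most $\ell'$, so it is good. It extends $q^+$, which gives the rest of (T). Fix names in $V$ for these objects. This completes the recursion.

**Step 5.** *$Q_\delta$ is a complete suborder of $P_\delta$.*

Given $p\in P_\delta$, carry out the construction with $p\in X$. Choose $p=p_0\ge p_1\ge\cdots$ in $X$ with $\ell^{p_{n+1}}_\beta\ge\|p_n\|$ for all $\beta\in\operatorname{dom}p_n$. The infimum $q$ satisfies (G1). Define $q^A\in Q_\delta$ by
$$q^A(\beta)=(s^q_\beta,\{\dot F_\beta\})\qquad(\beta\in A\cap\operatorname{dom}q).$$
For every $\alpha\in X\cap(\delta+1)$, the condition $q^A{\restriction}\alpha$ forces that $q{\restriction}\alpha$ is good. By Step 2,
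$$\text{every extension of }q^A{\restriction}\alpha\text{ in }Q_\alpha\text{ is compatible with }q{\restriction}\alpha.\tag{$**$}$$
In particular, $q^A$ is a reduction of $p$ to $Q_\delta$.

It remains to see that incompatibility is preserved. Suppose $p$ extends both $r,r'\in Q_\delta$. Obtain $q^*\in Q_\delta$ from $q^A$ by adding the names in $H^r_\beta$ and $H^{r'}_\beta$ at each coordinate $\beta$. For $\beta\in\operatorname{dom}r$, $\dot h\in H^r_\beta$ and $\ell^r_\beta\le\gamma<\ell^q_\beta$, the condition $q{\restriction}\beta$ forces $\dot h(\gamma)\le s^q_\beta(\gamma)$. By $(**)$, no extension of $q^*{\restriction}\beta$ in $Q_\beta$ forces the opposite. Thus $q^*\le r$, and likewise $q^*\le r'$. ∎

**Corollary 4.1.** *If $g$ is $\mathbb P_\lambda$-generic, every subset of $\kappa$ in $V[g]$ lies in an intermediate $\mathbb P_\theta$-generic extension of $V$ with $\theta<\kappa^+$.*

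*Proof.* We show by induction on $\lambda$ that every condition or function name for $\mathbb P_\lambda$ is one for $\mathbb P_A$, for some $A\subseteq\lambda$ of size at most $\kappa$. By Theorem C, this property persists when $A$ is enlarged.

For a condition, take the union of its domain and the sets supplied inductively for its names. A function name involves at most $\kappa$ conditions, so they all lie in one such $\mathbb P_A$. By Theorem C, its antichains are maximal antichains of $\mathbb P_A$.

Finally, $g\cap\mathbb P_A$ is generic by Theorem C, and $\mathbb P_A\cong\mathbb P_{\operatorname{otp}A}$. ∎

## 5. The upper bound

Write $\mathbb P^\mu_\theta$ for the iteration defined at an inaccessible $\mu$. For $\theta<\mu^+$, its conditions, antichains and function names lie in $H_{\mu^+}$, by induction and the chain condition.

**Lemma 5.1.** *There are $\mathcal L_{\infty\omega}$ formulas $\mathrm{le}_{\mu,\theta}(q,p)$, defined from the ordinals $\mu,\theta$ by an absolute recursion, with the following property. If $\mu$ is inaccessible and $\theta<\mu^+$, then $\mathrm{le}_{\mu,\theta}\in H_{\mu^+}$ and it defines the order of $\mathbb P^\mu_\theta$ over $H_{\mu^+}$.*

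*Proof.* The statement "$q,p\in\mathbb P^\mu_\theta$ and $q\le p$" is given by one first-order formula over $H_{\mu^+}$, in the parameters $\mu,\theta$ and the relation "$w<\theta$ and $u\le v$ in $\mathbb P^\mu_w$". Replace that relation by $\bigvee_{\beta<\theta}(w=\beta\wedge\mathrm{le}_{\mu,\beta}(u,v))$. ∎

Assume $\mathsf H(\kappa)$. Let $\mathbb R$ be the Easton-support iteration of length $\kappa$ that acts at stage $\alpha$ only if $\alpha$ is inaccessible in $V[G_\alpha]$. There it forces with $\mathbb P^\alpha_{\alpha^+}$, and then adds a nonreflecting stationary subset of $\alpha$ by initial segments. The latter forcing is strategically closed for games of length $\alpha$.

We use the standard facts on such iterations. Since $\kappa$ is Mahlo, $\mathbb R\subseteq V_\kappa$ is $\kappa$-cc and keeps $\kappa$ inaccessible. For inaccessible $\alpha$ in a club, $\mathbb R\cap V_\alpha$ is the initial segment $\mathbb R_\alpha$. An active stage $\alpha$ adds no bounded subsets of $\alpha$, and later stages add no subsets of $\alpha$. In particular, no cardinal below $\kappa$ is weakly compact after $\mathbb R$, or after any further ${<}\kappa$-closed forcing.

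**Proposition 5.2.** *After forcing with $\mathbb R$, every $\mathbb P_\theta$ with $\theta<\kappa^+$ forces that $\kappa$ is weakly compact.*

*Proof.* Suppose not. Then in some $V[G]$, a condition $p\in\mathbb P_\theta$ forces that $\dot T$ is a downward closed subtree of ${}^{<\kappa}2$ of height $\kappa$ with no cofinal branch. Take $\dot T=\langle h_u:u\in{}^{<\kappa}2\rangle$, where $h_u$ maps a maximal antichain to $2$ and decides whether $u\in\dot T$.

By the chain condition, there is $Z\subseteq\mathbb P_\theta$ of size at most $\kappa$ that contains $p$ and these antichains and satisfies:

$(\dagger)$ every common extension of two members of $Z$ is compatible with a common extension of them that lies in $Z$.

Thus every generic filter meets $Z$ in a directed set.

Put $x=(p,\dot T,Z,\le{\restriction}Z)\in H_{\kappa^+}$. By Lemma 5.1, a ground-model $\mathcal L_{\infty\omega}$ formula $\chi(x)$ expresses the following over $H_{\kappa^+}$:

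- $\kappa$ is inaccessible;
- $Z\subseteq\mathbb P_\theta$ has the listed order and satisfies $(\dagger)$;
- $\dot T$ is a name of the above form whose antichains lie in $Z$;
- $p\in Z$ forces that $\dot T$ has no cofinal branch.

The last clause quantifies only over conditions and function names. Fix $s\in\mathbb R$ and a name $\dot x\in H_{\kappa^+}$ such that $s$ forces everything said so far.

For a poset contained in $V_\mu$, with $\mu$ inaccessible, the names in $H_{\mu^+}$ give exactly the sets of hereditary size less than $(\mu^+)^V$ in the extension. So the usual recursive clauses for forcing express "$s\Vdash_{\mathbb R}H_{\kappa^+}\models\chi(\dot x)$" as an $\mathcal L_{\infty\omega}$ sentence over $H_{\kappa^+}$. This translation and the recursion of Lemma 5.1 commute with collapses. By Lemma 2.1, there is an inaccessible $\alpha<\kappa$ such that $s\in\mathbb R_\alpha=\pi_\alpha(\mathbb R)$ and
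$$s\Vdash_{\mathbb R_\alpha}H_{\alpha^+}\models\chi_\alpha(\dot x_\alpha).$$
Here $\chi_\alpha$ makes the same assertions about $\alpha$ and $\mathbb P^\alpha_{\theta_\alpha}$, where $\theta_\alpha<\alpha^+$. In particular, $s$ forces that stage $\alpha$ is active.

Extend $s$ at stage $\alpha$ by the first component of $\dot x_\alpha$, and let $G$ be generic below the result. Let $(\bar p,\dot U,\bar Z,\bar\le)$ be the value of $\dot x_\alpha$ in $V[G_\alpha]$. Let $k$ be the part of the stage-$\alpha$ generic in $\mathbb P^\alpha_{\theta_\alpha}$. Then $\bar p\in k$, so $U=\dot U^k\subseteq{}^{<\alpha}2$ has no cofinal branch in $V[G_\alpha][k]$.

Nor does $U$ have one in $V[G]$. The two remaining forcings at stage $\alpha$ are strategically closed for games of length $\alpha$. For either of them, a play deciding longer and longer initial segments of a new branch would produce a branch in its ground model. Later stages add no subsets of $\alpha$.

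The inverse collapse is the identity on $\mathbb R_\alpha$. It therefore lifts to an elementary map $j:t_\alpha[G_\alpha]\to t[G]$ with critical point $\alpha$, sending $(\bar p,\dot U,\bar Z,\bar\le)$ to $x=\dot x^G$. The set $j[k\cap\bar Z]\subseteq\mathbb P_\theta$ is directed, contains $p$, and has size at most $\alpha$. Let $q$ be its infimum.

Each $u\in{}^{<\alpha}2$ belongs to $V[G_\alpha]$, indexes an antichain of $\dot U$, and is fixed by $j$. The filter $k$ meets that antichain in some $a$, and $j(a)$ decides $u\in\dot T$ as $a$ decides $u\in\dot U$. Hence $q\Vdash\dot T\cap{}^{<\alpha}2=U$. So $q\le p$ forces that $\dot T$ has no node of length $\alpha$, a contradiction. ∎

**Lemma 5.3.** *If $S\subseteq\kappa$ is $\Pi^1_1$-indescribable and $\vec C$ is a $C$-sequence on $S$, then $\mathbb D$ forces that $\vec C$ is not amenable.*

*Proof.* Let $d$ be the generic function. For inaccessible $\beta\in S$, put $n_\beta(\gamma)=\min(C_\beta\setminus(\gamma+1))$. We first show that the set of $\beta$ with $n_\beta\le^*d{\restriction}\beta$ is forced to be stationary.

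Let $p$ force that $\dot E$ is club. For each $\nu<\kappa$, choose conditions $a_{\nu,i}\le p$ $(i<\kappa)$, predense below $p$, and ordinals $\delta_{\nu,i}>\nu$ with $a_{\nu,i}\Vdash\delta_{\nu,i}\in\dot E$. Call $(s,f)$ *$\beta$-small* if $s\in V_\beta$ and $f[\beta]\subseteq\beta$. Predensity is $\Pi^1_1$, and compatibility depends only on coordinates below the length of the longer stem. So there is an inaccessible $\beta\in S$ such that:

- $p$ is $\beta$-small, and for $\nu,i<\beta$, the condition $a_{\nu,i}$ is $\beta$-small and $\delta_{\nu,i}<\beta$;
- for $\nu<\beta$, each $\beta$-small extension of $p$ is compatible with some $a_{\nu,i}$ with $i<\beta$.

Let $q_0\le p$ be $\beta$-small, with second coordinate above $n_\beta$ on $\beta$. Build a decreasing sequence $\langle q_\nu:\nu<\beta\rangle$ of $\beta$-small conditions, with $q_{\nu+1}$ below some $a_{\nu,i}$, $i<\beta$. At limits take unions and suprema; these are $\beta$-small because $\beta$ is regular. A lower bound forces $\beta\in\dot E$ and $n_\beta\le^*d{\restriction}\beta$.

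In the extension, Fodor's lemma gives a stationary $S'\subseteq S$ and $\gamma$ such that $n_\beta\le d$ on $[\gamma,\beta)$ for all $\beta\in S'$. Let $D$ be the club of limit ordinals above $\gamma$ closed under $d$. For $\beta\in S'$, each point of $D\cap\beta$ is a limit point of $C_\beta$. So $D\cap\beta\subseteq C_\beta$. ∎

### Proof of Theorem D

Let $G*g$ be generic for $\mathbb R*\dot{\mathbb P}_\lambda$. By Corollary 4.1 in $V[G]$, every subtree of ${}^{<\kappa}2$ of height $\kappa$ lies in an intermediate $\mathbb P_\theta$-extension of $V[G]$ with $\theta<\kappa^+$. By Proposition 5.2, it has a cofinal branch there. So $\kappa$ is weakly compact, and we have seen that no smaller cardinal is.

Let $\operatorname{cf}\lambda>\kappa$. Every subset of $\kappa$ appears at a stage $\delta<\lambda$. So $\langle d_\delta:\delta<\lambda\rangle$ is increasing and cofinal under eventual domination, and $\mathfrak b_\kappa=\mathfrak d_\kappa=\operatorname{cf}\lambda$.

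Suppose $S$ is $\Pi^1_1$-indescribable in $V[G][g]$, and $\vec C$ is a $C$-sequence on $S$. Both appear at some stage $\delta$. A ${<}\kappa$-closed forcing preserves $V_\kappa$ and all $\Pi^1_1$ truths over it, including stationarity. So $S$ is already $\Pi^1_1$-indescribable at stage $\delta$. By Lemma 5.3, $\vec C$ is not amenable at stage $\delta+1$, and this persists.

Conversely, suppose $(V_\kappa,\in,R)\models\forall X\psi$, with $\psi$ first-order, and this reflects to no regular point of $S$. By Lemma 3.1, we may assume that $S$ consists of inaccessible cardinals. For $\beta\in S$, choose
$$M_\beta=(V_\beta,\in,R\cap V_\beta,X_\beta)\models\neg\psi,\qquad C_\beta=\{\alpha<\beta:M_\beta{\restriction}V_\alpha\prec M_\beta\}.$$
Suppose a club $D$ satisfies $D\cap\beta\subseteq C_\beta$ for cofinally many $\beta$. The structures $M_\beta{\restriction}V_\alpha$, for these $\beta$ and $\alpha\in D\cap\beta$, form a $\kappa$-tree under elementary extension. The union of a cofinal branch contradicts $\forall X\psi$. So the sequence is even strongly amenable. ∎

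### Proof of Theorem A

Theorem D with $\lambda=\kappa^{++}$ forces (5) from (1). Statement (5) implies (2) and (4), and (4) implies (3). By Theorem B, (3) implies that (1) holds in $L$.

Finally, assume $\mathsf{NAC}(\kappa)$. If $\kappa$ is not ineffable in $L$, Proposition 3.6 gives (3). Otherwise $\kappa$ is subtle in $L$. Every subtle cardinal has a cardinal satisfying $\mathsf H$ below it [CH, Corollary 3.5], so (1) holds in $L$. ∎

## 6. Proof of Theorem E

**Lower bound.** Suppose $\kappa$ is weakly compact in $V=W_n$, where $W_m=W[d_0,\dots,d_{m-1}]$ are the stages of a $\mathbb P_n$-extension of $W$. In $L$, let $\varphi=\forall\bar X\neg\psi$ be true in $V_\kappa$, with $\psi\in\Pi^1_n$.

Follow Section 3.2. Since $K\in W_0$, the first-order matrix is settled by a pair in $W_0$. In a quantifier step starting from $(P,A)\in W_m$, with $m<n$, take $D$ to be the club of limit closure points of $d_m$. It is almost contained in every club of $L[A]\subseteq W_m$. The set $P'$ is defined absolutely from $P$, $D$ and $L$, so the new pair can be taken in $W_{m+1}$. After $n$ steps we have a pair $(P,A)$ that settles $\psi$.

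Suppose $\varphi$ fails at every $\beta\in P$, and let $x_\beta$ be the least witness for $\psi$ there. Claim 3.4 and (Z1) need no further dominating function. They show that Lemma 3.2 applies to $T=P$, ordered by the pairs $(\beta,x_\beta)$. The union of a stationary chain is constructible by Lemma 3.3(b). Since $(P,A)$ settles $\psi$, this union is a witness at $\kappa$, a contradiction. So $\kappa$ is $\Pi^1_{n+1}$-indescribable in $L$.

**Upper bound.** Let $\kappa$ be $\Pi^1_{n+1}$-indescribable. For $m\ge1$, membership, order and compatibility in $\mathbb P_m$ are $\Delta_m$ over $H_{\kappa^+}$, with parameter $V_\kappa$. This is clear for $m=1$. Given it for $m$:

- being a maximal antichain of $\mathbb P_m$ is $\Pi_m$, and so is membership in $\mathbb P_{m+1}$;
- between conditions of $\mathbb P_{m+1}$, the order is $\Delta_m$;
- between conditions of $\mathbb P_{m+1}$, compatibility is $\Sigma_m$, since it asks for a common extension in $\mathbb P_m$ forcing the required inequalities on the longer stem.

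So all three relations for $\mathbb P_{m+1}$ are $\Delta_{m+1}$.

Consequently, for $\theta=n$, the formula $\chi$ in Proposition 5.2 is $\Pi_{n+1}$. Its most complex clause is a universal quantification over function names, and being a function name is $\Pi_n$. The statement that $s\in\mathbb R$ forces $\chi$ is also $\Pi_{n+1}$ over $H_{\kappa^+}$. By the usual coding it is $\Pi^1_{n+1}$ over $V_\kappa$. This is the only statement reflected in that proof, so $\kappa$ is weakly compact after $\mathbb R*\dot{\mathbb P}_n$. ∎
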